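\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand{\ceil}[1]{\ensuremath{\lceil#1\rceil}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\x}{\ensuremath{\mathsf{x}}}
\newcommand{\y}{\ensuremath{\mathsf{y}}}
\newcommand{\z}{\ensuremath{\mathsf{z}}}

\begin{document}

\title{Greedy Three-Dimensional Grid Drawings of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dujmovi\'c and Wood proved that $n$-vertex graphs of bounded degeneracy can be drawn without crossings in an $\Oh{1}\times\Oh{\sqrt{n}}\times\Oh{n}$ grid. We give a short proof in which the three coordinates are chosen greedily, one after another. It uses no number theory, no probability, and no earlier result on graph drawing or harmonious colouring. We also give short proofs of their \Oh{dmn} volume bound for $d$-degenerate graphs with $m$ edges, and of their \Oh{c^4n^2} volume bound for upward drawings of $c$-colourable directed acyclic graphs.
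\end{abstract}

\maketitle

\section{Introduction}

Every graph can be drawn in space with straight edges and no crossings. The problem becomes quantitative once the vertices must have integer coordinates. A \emph{3D drawing} of a graph assigns distinct points $(\x(v),\y(v),\z(v))\in\Z^3$ to the vertices $v$, and joins adjacent vertices by segments, so that no edge contains a vertex other than its ends, and two edges meet only at a common end. It is an $X\times Y\times Z$ \emph{drawing} if it fits in an axis-parallel box with $X$, $Y$ and $Z$ gridpoints along its sides. The \emph{volume} of this box is $XYZ$. A 3D drawing of a directed acyclic graph (\emph{dag}) is \emph{upward} if $\z$ increases along each arc.

Cohen et al.~\cite{CELR} showed that \Oh{n^3} volume suffices for all $n$-vertex graphs, and Pach et al.~\cite{PTT} reduced this to \Oh{n^2} when the chromatic number is bounded. Dujmovi\'c and Wood~\cite{DW06} proved two main results: graphs of bounded degeneracy have 3D drawings with \Oh{n^{3/2}} volume, and dags of bounded chromatic number have upward 3D drawings with \Oh{n^2} volume. This paper reproves both. As Table~\ref{tab:bounds} shows, we recover all the side lengths as well as the volumes.

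\begin{table}[htb]
\caption{\label{tab:bounds}Drawings of graphs with $n$ vertices, $m$ edges and degeneracy $d$. Here $t=\ceil{4\sqrt{dm}}$.}
\begin{center}
\small
\begin{tabular}{|l|l|lr|}
\hline
graph family & Dujmovi\'c and Wood \cite{DW06} & \multicolumn{2}{l|}{this paper}\\
\hline
constant $d$ & $\Oh{1}\times\Oh{\sqrt n}\times\Oh{n}$ & $(d+1)\times(d^2+1)t\times(n+dm)$ & \S\ref{sec:degenerate}\\
arbitrary & $\Oh{\sqrt{dm}}\times\Oh{\sqrt{dm}}\times\Oh{n}$ & $2t\times4t\times8n$ & \S\ref{sec:arbitrary}\\
$c$-colourable dags & upward $c\times4c^2n\times4cn$ & upward $c\times2c^2n\times2cn$ & \S\ref{sec:dags}\\
\hline
\end{tabular}
\end{center}
\end{table}

The main simplification concerns the \Oh{n^{3/2}} bound, for which we know of two earlier proofs. The one in \cite{DW06} starts from a theorem of Edwards and McDiarmid~\cite{EM} on harmonious colourings, derives a strong star colouring and hence a track layout, and then applies a theorem from \cite{DW04} that turns track layouts into drawings. The other is due to Balogh and White~\cite{BW}, who obtain the stronger volume bound \Oh{dm\log n}, for $m\geq n$, in a cube. They estimate the numbers of collinear triples and coplanar quadruples of gridpoints, embed a blow-up of the graph at random, and show that a drawing can probably be selected from it. We do not recover their bound, and their theorem does not provide a box of bounded width.

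Our proof rests on a count. Once the projection to the $\x\y$-plane is fixed and free of overlaps, a potential crossing excludes just one height for the last of its four vertices. In a degeneracy ordering each vertex is last in at most $dm$ potential crossings, so $n+dm$ heights are enough. Section~\ref{sec:star} supplies the colouring that prevents overlaps, and Section~\ref{sec:degenerate} completes the proof. Sections~\ref{sec:arbitrary} and~\ref{sec:dags} treat the other two rows of the table. They use only Bertrand's Postulate and the Vandermonde determinant from outside this paper.

\section{Preliminaries}

Graphs are finite and simple, with $n$ vertices and $m\geq1$ edges. Two edges are \emph{disjoint} if they have no common end. All colourings are proper. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours, and such an ordering is a \emph{degeneracy ordering}. In this case $m\leq dn$, and colouring greedily along the ordering uses at most $d+1$ colours.

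If two segments with a common end share a second point, then one of them contains the other. So to verify that a placement of the vertices at distinct gridpoints is a 3D drawing, it suffices to check that no edge contains a vertex other than its ends, and that no two disjoint edges meet.

\section{Strong Star Colourings}
\label{sec:star}

A colouring is a \emph{strong star colouring} \cite{DW04} if no two disjoint edges join the same two colour classes. This property survives when classes are split. Dujmovi\'c and Wood~\cite{DW06} obtained such a colouring with $5\sqrt{2dm}$ colours, by giving the vertices of large degree their own colours and applying the theorem of Edwards and McDiarmid~\cite{EM} to the rest. We keep their first step. The second is unnecessary, because a strong star colouring, unlike a harmonious one, allows a vertex to have several neighbours of one colour.

\begin{lemma}
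\label{lem:star}
Every $d$-degenerate graph $G$ has a strong star colouring with at most $t:=\ceil{4\sqrt{dm}}$ colours.
\end{lemma}

\begin{proof}
Put $T:=\sqrt{m/d}$. A vertex is \emph{heavy} if its degree is at least $T$, and \emph{light} otherwise. The \emph{load} of a colour is the sum of the degrees in $G$ of the vertices that have received it so far. A colour is \emph{full} if its load is at least $T$. Since the degrees sum to $2m$, there are at most $2m/T=2\sqrt{dm}$ heavy vertices, and at most this many full colours at any time.

Give the heavy vertices distinct colours, which become full. Then colour the light vertices along a degeneracy ordering of $G$. When colouring $v$, avoid
\begin{enumerate}
\item the full colours, and
\item for each earlier light neighbour $u$ of $v$, the colour of $u$ and all colours appearing on neighbours of the current colour class of $u$.
\end{enumerate}
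By (1), each heavy vertex remains alone in its class, and each colour used on light vertices has load less than $2T$. If the colour of $u$ has load $L$, then at most $L$ edges leave its class, and one of them ends at the uncoloured vertex $v$. So $u$ excludes at most $1+(L-1)<2T$ colours in (2). In total fewer than $2\sqrt{dm}+2dT=4\sqrt{dm}$ colours are excluded, and one is left for $v$.

The colouring is proper by (1) and (2). Suppose that $uv$ and $u'v'$ are disjoint edges, where $u,u'$ have the same colour and so do $v,v'$. All four vertices are light, and we may assume that $v$ was coloured last. Then (2) excluded the colour of $v'$ for $v$, a contradiction.
\end{proof}

\section{Degenerate Graphs}
\label{sec:degenerate}

We first isolate what is needed from the $\x$- and $\y$-coordinates. Consider a map $v\mapsto\bar v$ from the vertices of a graph to $\Z^2$, not necessarily injective. The \emph{shadow} of an edge $vw$ is the segment $\bar v\bar w$. The map is a \emph{plan} if
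\begin{enumerate}
\item[(a)] colouring each vertex $v$ by $\bar v$ gives a strong star colouring, and
\item[(b)] no point $\bar v$ lies in the interior of a shadow.
\end{enumerate}
A \emph{lift} of the plan places the vertices at distinct gridpoints $(\bar v,\z(v))$. Two edges \emph{conflict} if their shadows have exactly one common point, and this point is interior to both.

\begin{lemma}
\label{lem:lift}
A lift of a plan is a 3D drawing provided that no two conflicting edges meet.
\end{lemma}

\begin{proof}
By (a) no edge is vertical, so an edge has exactly one point above each point of its shadow. By (b), a vertex lying on an edge $vw$ projects to $\bar v$ or $\bar w$, and therefore is $v$ or $w$.

Suppose that two disjoint edges meet. The meeting point is not a vertex, so its projection is interior to both shadows. As the edges do not conflict, the shadows have a second common point, and thus overlap along a line. By (b) neither has an end in the interior of the other, so they are equal. This contradicts (a).
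\end{proof}

Wood~\cite{Wood05} used a parabola modulo a prime to keep edges away from vertices in planar grid drawings of coloured graphs. With few colours we can afford an ordinary parabola. The choice of heights below adapts an argument of Wood~\cite{Wood16}, who placed the bends of a polyline drawing by counting the blocked points on a vertical line. Selecting positions along a degeneracy ordering is also the last step in \cite{BW}.

\begin{theorem}
\label{thm:degenerate}
Every $d$-degenerate graph has a $(d+1)\times(d^2+1)t\times(n+dm)$ drawing, where $t=\ceil{4\sqrt{dm}}$. For bounded $d$, this is an $\Oh{1}\times\Oh{\sqrt n}\times\Oh{n}$ drawing with \Oh{n^{3/2}} volume.
\end{theorem}

\begin{proof}
Take a colouring $v\mapsto\x(v)\in\{0,\dots,d\}$ and, by Lemma~\ref{lem:star}, a strong star colouring $v\mapsto j(v)\in\{0,\dots,t-1\}$. Define
\[
\bar v:=\bigl(\x(v),\;t\,\x(v)^2+j(v)\bigr).
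\]
Since $\bar v$ determines $j(v)$, property (a) holds. For (b), consider a shadow whose ends have $\x$-coordinates $a<b$, and an integer $i$ with $a<i<b$. Both ends lie on or above the parabola $\y=t\x^2$. So at $\x=i$ the shadow has
\[
\y\;\geq\; t\bigl((a+b)i-ab\bigr)\;=\;ti^2+t(i-a)(b-i)\;\geq\; ti^2+t,
\]
whereas every point $\bar v$ with $\x=i$ has $\y<ti^2+t$. Thus we have a plan, and it fits in a $(d+1)\times(d^2+1)t$ grid.

Now assign distinct heights from $\{1,\dots,n+dm\}$ along a degeneracy ordering. Let $v$ be the next vertex, let $u$ be an earlier neighbour of $v$, and let $e$ be an edge that conflicts with $uv$ and has both ends placed. Above the common point of the two shadows, $e$ has a known height, and $uv$ has height $(1-\lambda)\z(u)+\lambda\z(v)$ for a known $\lambda\in(0,1)$. So only one value of $\z(v)$ makes $uv$ meet $e$. There are at most $dm$ pairs $(u,e)$, and fewer than $n$ heights are in use. Hence some unused height for $v$ avoids all these meetings.

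Two conflicting edges have four distinct ends, and are kept apart when the last of the four is placed. By Lemma~\ref{lem:lift} we have a 3D drawing. The second claim follows from $m\leq dn$.
\end{proof}

We add two remarks on Theorem~\ref{thm:degenerate}.
\begin{itemize}
\item All three greedy procedures are deterministic and run in polynomial time.
\item The volume is \Oh{d^6n^{3/2}} for all $d$. The argument in \cite{DW06} gives \Oh{d^8n^{3/2}}.
\end{itemize}

\section{Arbitrary Graphs}
\label{sec:arbitrary}

When $d$ is large, the volume bound \Oh{dmn} of \cite{DW06} is better than that of Theorem~\ref{thm:degenerate}. It also follows from Lemmata~\ref{lem:star} and~\ref{lem:lift}, if the heights are taken from the modular moment curve. Cohen et al.~\cite{CELR} introduced this curve to graph drawing, extending a planar construction of Erd\H{o}s.

\begin{lemma}[\cite{CELR}]
\label{lem:moment}
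Let $p$ be a prime. Suppose that $\ell+1$ points of $\Z^\ell$ are congruent modulo $p$ to $(i,i^2,\dots,i^\ell)$, for $\ell+1$ distinct residues $i$. Then the points are affinely independent.
\end{lemma}

\begin{proof}
Write the points as rows and prepend a column of ones. Modulo $p$ this is a Vandermonde matrix with distinct nodes, so its determinant is not zero.
\end{proof}

The placement in the next proof is that of Dujmovi\'c et al.~\cite{DMW}.

\begin{theorem}
\label{thm:arbitrary}
Every $d$-degenerate graph has a $2t\times4t\times8n$ drawing, where $t=\ceil{4\sqrt{dm}}$. The volume is \Oh{dmn}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:star} gives a strong star colouring with $s\leq\min\{t,n\}$ nonempty classes. Put $k:=\ceil{n/s}\leq2n/s$. Split each class into parts of size $k$ and at most one smaller part. This yields at most $s+n/k\leq2s$ parts $V_0,V_1,\dots$. By Bertrand's Postulate, choose a prime $p$ with $2s\leq p\leq4s$. Place the vertices of $V_i$ at distinct points
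\[
\bigl(i,\;i^2\bmod p,\;(i^3\bmod p)+pr\bigr),\qquad 0\leq r<k.
\]
Since $pk\leq8n$, these points fit in the stated box. Their projection satisfies (a) by construction, and (b) by Lemma~\ref{lem:moment} with $\ell=2$. The ends of two conflicting edges lie in four distinct parts. By Lemma~\ref{lem:moment} with $\ell=3$ they are not coplanar, so the edges do not meet. Now apply Lemma~\ref{lem:lift}.
\end{proof}

\section{Coloured Dags}
\label{sec:dags}

Pach et al.~\cite{PTT} drew coloured graphs by putting each colour class on a line of the saddle $\y=\x\z$. Dujmovi\'c and Wood~\cite{DW06} made these drawings upward by choosing the heights in topological order, and relied on \cite{PTT} for the absence of crossings. We use the same construction. The simplification here is in the verification, where a single invariant handles every configuration in which a colour repeats. It also permits a prime $p\geq c$ in place of $p\geq2c-1$.

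\begin{theorem}
\label{thm:dags}
Every $c$-colourable dag has an upward $c\times2c^2n\times2cn$ drawing. The volume is \Oh{c^4n^2}.
\end{theorem}

\begin{proof}
Use the colours $0,\dots,c-1$, and choose a prime $p$ with $c\leq p\leq2c$. Number the vertices $v_0,\dots,v_{n-1}$ so that every arc goes from a smaller to a larger index. If $v_j$ has colour $i$, place it at
\[
\bigl(i,\;i\,\z(v_j),\;\z(v_j)\bigr),\qquad\text{where }\z(v_j):=pj+(i^2\bmod p).
\]
The heights increase strictly with $j$ and lie in $[0,pn)$. So the arcs point upward and the points fit in the stated box.

For each colour $i$, define $f_i:=(\y-i\z)/(\x-i)$ off the plane $\x=i$. Then $f_i(w)=\z(w)$ for each vertex $w$ not coloured $i$. Let $uv$ be an edge, in either direction, with $u$ coloured $i$. The numerator and denominator of $f_i$ are affine functions that vanish at $u$, and the denominator does not vanish at $v$. Therefore
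\begin{equation}
\label{eq:invariant}
f_i\text{ is defined and equals }\z(v)\text{ at every point of }uv\text{ other than }u.
\end{equation}
In particular, a vertex $w\neq u$ on $uv$ has $\z(w)=\z(v)$, and so $w=v$.

Suppose that disjoint edges $uv$ and $u'v'$ meet at a point $q$, which we now know is not a vertex. If $u$ and $u'$ share a colour $i$, then \eqref{eq:invariant} gives $\z(v)=f_i(q)=\z(v')$, which is false. As the ends of each edge can be named in either order, the four ends have distinct colours. A vertex of colour $i$ is congruent to $(i,i^3,i^2)$ modulo $p$. By Lemma~\ref{lem:moment}, with two coordinates exchanged, the four ends are not coplanar, a contradiction.
\end{proof}

For fixed $c\geq2$ the order $n^2$ cannot be lowered, since Pach et al.~\cite{PTT} showed that 3D drawings of $K_{n,n}$ have $\Omega(n^2)$ volume.

\end{document}
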